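\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Real}{Re}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sW}{\mathscr W}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Differentials on base spaces]{Positivity of logarithmic differentials on base spaces of families of irregular manifolds}
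\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Families of manifolds, weak positivity, Albanese map, variation of Hodge structures, Finsler metrics.}
\subjclass[2020]{14D06, 14D07, 14J10, 32G20.}

\begin{abstract}
Viehweg and Zuo asked whether the logarithmic cotangent bundle of the base of a smooth family of maximal variation is weakly positive. For fibers of general type we show that, up to extensions, it is enough to answer this for fibers without holomorphic one-forms. We prove that the bundle is an iterated extension of weakly positive sheaves when the Albanese map of a fiber has general fibers of dimension at most two. This covers all irregular threefolds of general type, with no Torelli hypothesis. The question in its original form is not settled here.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $f:U\to V$ be a smooth projective morphism with connected fibers between smooth complex quasi-projective varieties. Let $(X,D)$ be a smooth compactification of $V$ with simple normal crossing boundary. In this paper the fibers of $f$ are always of general type.

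If $f$ has maximal variation, then $K_X+D$ is big. This was conjectured by Viehweg and proved by Campana--P\u aun \cite{CP19} and Popa--Schnell \cite{PS17}, following Viehweg--Zuo \cite{VZ02}. Kebekus and Kov\'acs \cite{KK08} proposed a version for arbitrary variation. Taji proved it first for $\dim V\le5$ \cite{Taj21} and then in general \cite{Taj23}. All of these results concern the determinant of $\Omega^1_X(\log D)$. The problem posed in \cite[Problem~1.5]{VZ02} has a second part, about the bundle itself. We state it in birational form.

\begin{question}[Viehweg--Zuo]\label{q:VZ}
If $\Var(f)=\dim V$, is $\Omega^1_X(\log D)$ weakly positive?
\end{question}

Recall from \cite{Vie83} that a torsion free sheaf $\sG$ is \emph{weakly positive} if there is a dense open set with the following property: for $A$ ample and every $a>0$, there is $b>0$ such that $(S^{ab}\sG)^{**}\otimes A^b$ is generated by global sections over that set. We call $\sG$ \emph{weakly positive up to extensions} if it has a finite filtration with torsion free, weakly positive quotients. This is a weaker condition, since extensions need not preserve weak positivity \cite{EFI}.

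Here are our two results.

\begin{theorem}\label{thm:main}
Assume that $\Var(f)=\dim V$ and that the Albanese map of a fiber of $f$ has general fibers of dimension at most two. Then $\Omega^1_X(\log D)$ is weakly positive up to extensions. In particular this holds if the fibers are threefolds with $b_1\neq0$.
\end{theorem}

The second result refers to a metric condition on $f$, called (N), which is given in Definition~\ref{def:N}. It makes sense for any variation. When the variation is maximal it implies the conclusion of Theorem~\ref{thm:main}.

\begin{theorem}[Reduction to regular fibers]\label{thm:red}
Suppose that {\rm(N)} holds for all families whose fibers have dimension at most $n$ and $b_1=0$. Then it holds for every family for which the Albanese map of a fiber has general fibers of dimension at most $n$. The hypothesis is satisfied for $n=2$.
\end{theorem}

\begin{corollary}\label{cor:covers}
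In the situation of Theorem~\ref{thm:main}, let $\gamma:X'\to X$ be any finite surjective morphism with $X'$ smooth. Then every torsion free quotient of $\gamma^*\Omega^1_X(\log D)^{\otimes k}$, $k\ge1$, has pseudo-effective determinant.
\end{corollary}

For $\gamma=\mathrm{id}$ this is known \cite{CP19}, and follows from the pseudo-effectivity of $K_X+D$ alone. The conclusion of Theorem~\ref{thm:main} does not follow from any positivity of $K_X+D$. Indeed, a smooth surface in $\mathbb P^3$ has $H^0(S^k\Omega^1(j))=0$ for $j<k$ \cite{Sch92}, so its cotangent bundle has no non-zero weakly positive subsheaf.

The closest earlier result is that of Zuo \cite{Zuo00}, who answered Question~\ref{q:VZ} when the fibers satisfy local Torelli. Without such a hypothesis, negatively curved Finsler metrics on $V$ were constructed in \cite{TY15}, \cite{BPW} and \cite{Den22}. Those constructions control the holomorphic sectional curvature. Weak positivity calls for control of the bisectional curvature.

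\subsection{Outline of the proof}
We filter $T_X(-\log D)$ by the kernels of successive plurisubharmonic seminorms. There are two constructions.

\subsubsection{Bicanonical double covers}
On a curve, the Teichm\"uller norm of a deformation $v$ can be read from the action of $v$ on the square roots of quadratic differentials; compare \cite{For02}. We use this as a definition for surfaces, taking a supremum over bicanonical forms $s$. In weight two the curvature of the Hodge metric has a term of the wrong sign. We cancel it using the second variation in $s$ at a point where the supremum is attained.

\subsubsection{Zeros of one-forms}
Suppose that a deformation fixes the Albanese variety. Then it assigns a number to each zero of each holomorphic one-form. These numbers record how the Albanese image and the discriminant of the Albanese map move, and they define a plurisubharmonic seminorm. A vector field in its kernel lifts to a logarithmic vector field on the base of the family of Albanese fibers. This allows an induction on the dimension. The general plan of reducing along the Albanese map is the one familiar from Iitaka's conjecture, as in \cite{CP17}.

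\subsection{Structure of the paper}
Section~\ref{s:prelim} relates seminorms to weak positivity. Section~\ref{s:surf} treats families of surfaces. Section~\ref{s:alb} contains the reduction and the proofs of the results above. Section~\ref{s:end} discusses what is left open.

\section{Preliminary results and constructions}\label{s:prelim}

\subsection{Seminegative seminorms}

\begin{definition}\label{def:semi}
Let $\sF'\subseteq\sF$ be a saturated subsheaf of a torsion free sheaf on a smooth projective variety $X$. A \emph{seminegative seminorm on $\sF$ with kernel $\sF'$} is a continuous family of seminorms on the fibers of $\sF$ over a dense Zariski open set $X^\circ$, with null spaces the fibers of $\sF'$, such that:
\begin{itemize}
\item[(a)] its logarithm is plurisubharmonic on the total space of $\sF|_{X^\circ}$;
\item[(b)] near a general point of any prime divisor of $X$, local sections of $\sF$ have bounded seminorm.
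\end{itemize}
\end{definition}

\begin{lemma}\label{lem:wp}
If such a seminorm exists, then $\sG=(\sF/\sF')^*$ is weakly positive.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\sG$. Remove from $X$ a suitable subset of codimension two. By (a) and (b) the seminorm then defines a semipositively curved singular metric on $\sO(1)$ over $\mathbb P(\sG)$, continuous over $X^\circ$. The direct image of $K_{\mathbb P(\sG)/X}\otimes\sO(k+r)$ is $S^k\sG\otimes\det\sG$. By \cite{BP08} it carries a semipositively curved singular Hermitian metric, continuous over $X^\circ$. By \cite[Thm.~2.5.2]{PT18} it is weakly positive over $X^\circ$. As $k$ is arbitrary, $\sG$ is weakly positive.
\end{proof}

We write $M_r(u)$ for the mean of $u$ over the circle $|t|=r$. To check (a) we use the classical criterion of Blaschke and Privalov. An upper semicontinuous function $u$ on a disc is subharmonic if, at each point where it is finite, taken as origin, we have
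\begin{equation}\label{eq:BP}
M_r(u)\ge u(0)+o(r^2).
\end{equation}

\subsection{The condition (N)}
By \cite{BCHM} and the invariance of plurigenera \cite{Siu98}, the canonical models of the fibers of $f$ form a flat family. Canonical models have a separated moduli space, and the isomorphism scheme of two such families is finite and unramified over the base \cite{Kol23}. Let $\sK_f\subseteq T_X(-\log D)$ be the saturated subsheaf tangent to the general fibers of the moduli map. Its corank is $\Var(f)$.

\begin{definition}\label{def:N}
The family $f$ satisfies (N) if for every smooth compactification $(X,D)$ there are saturated subsheaves
\[
T_X(-\log D)=\sF_0\supseteq\sF_1\supseteq\dots\supseteq\sF_k,\qquad \sF_k\subseteq\sK_f,
\]
such that each $\sF_i$ with $i<k$ carries a seminegative seminorm with kernel $\sF_{i+1}$.
\end{definition}

\begin{lemma}\label{lem:Nwp}
If $f$ satisfies {\rm(N)} and $\Var(f)=\dim V$, then $\Omega^1_X(\log D)$ is weakly positive up to extensions.
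\end{lemma}

\begin{proof}
Here $\sF_k=0$. The annihilators of the $\sF_i$ filter $\Omega^1_X(\log D)$. The quotients are torsion free and agree in codimension one with the sheaves $(\sF_i/\sF_{i+1})^*$. Apply Lemma~\ref{lem:wp}.
\end{proof}

\section{Constructing seminorms for families of surfaces}\label{s:surf}

The aim of this section is the following.

\begin{proposition}\label{prop:surf}
Every family of relative dimension at most two satisfies {\rm(N)}.
\end{proposition}

Relative dimension zero is trivial, and a family of curves can be multiplied by a fixed curve of genus two. The relative minimal model of a smooth family of surfaces of general type is again smooth. So we assume that the fibers are minimal surfaces.

\subsection{The Hodge norm attached to a pluricanonical form}
Let $S$ be a fiber, $m\ge2$ and $0\ne s\in H^0(S,mK_S)$, with divisor $B$. Let $\pi:S'\to S$ be an equivariant resolution of the cyclic cover obtained by taking an $m$-th root $\omega$ of $s$. The surface $S'$ may be disconnected. We regard $\omega$ both as a section of $\pi^*K_S$ and as a holomorphic two-form on $S'$. All integrals over $S'$ are divided by $m$. Put
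\[
\mu_s=\omega\wedge\bar\omega=|s|^{2/m},\qquad I(s)=\int_S\mu_s,\qquad
(\alpha,\beta)=-\int_{S'}\alpha\wedge\bar\beta .
\]
Let $E=E^{2,0}\oplus E^{1,1}\oplus E^{0,2}$ be the eigenspace of $H^2(S',\mathbb C)$ containing $\omega$. It is orthogonal to an invariant K\"ahler class, hence primitive. Thus $(\ ,\ )$ is the Hodge metric on $E^{1,1}$.

We use the same letter for a tangent vector to $V$ and for its Kodaira--Spencer class. For a Dolbeault representative $\nu$ of $v\in H^1(S,T_S)$, the contraction $\nu\lrcorner\omega$ is a smooth $\db$-closed $(1,1)$-form on $S'$. Denote its class by $\Phi_s(v)\in E^{1,1}$ and set
\[
Q_s(v)=\|\Phi_s(v)\|^2 .
\]
A local computation gives
\[
-(\nu\lrcorner\omega)\wedge\overline{(\nu\lrcorner\omega)}=\langle\nu\rangle\,\mu_s,
\qquad\text{where }\ \langle\nu\rangle=\sum_{i,j}\nu^i_{\bar j}\,\overline{\nu^j_{\bar i}} .
\]
The real function $\langle\nu\rangle$ does not depend on the frame.

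For $\sigma\in H^0(S,2K_S)$ and representatives $\nu,\nu'$ of $v,w$, put
\[
\langle vw,\sigma\rangle=\int(\nu\lrcorner\omega)\wedge\big(\nu'\lrcorner(\sigma/\omega)\big).
\]
This does not depend on $s$. It is the Serre pairing of $\sigma$ with the product $vw\in H^2(S,\Lambda^2T_S)$. Finally let
\[
R_s(v,w)=\sup_{\sigma\neq0}\ |\langle vw,\sigma\rangle|^2\Big/\int_S|\sigma|^2/\mu_s .
\]
By Fatou's lemma $R$ is upper semicontinuous in all its arguments, including the fiber $S$.

\begin{lemma}\label{lem:inf}
We have $Q_s(v)=\inf_\nu\int_S\langle\nu\rangle\mu_s$, where $\nu$ runs over the representatives of $v$. Moreover $Q_s(v)$ depends continuously on $v\in T_V$ and on $s$.
\end{lemma}

\begin{proof}
Write $\varphi=\nu\lrcorner\omega$. Choose a $(1,0)$-form $\gamma$, with the same character as $\omega$, such that $\psi=\varphi+\db\gamma$ is closed. By Stokes' theorem, every $(1,0)$-form $\gamma'$ satisfies
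\begin{equation}\label{eq:stokes}
(\psi+\db\gamma',\psi+\db\gamma')=Q_s(v)+\|\partial\gamma'\|^2 .
\end{equation}
In particular $Q_s(v)\le(\varphi,\varphi)$.

Choose invariant cut-off functions $0\le\chi\le1$ that vanish near $B'=\pi^{-1}(B)$ and equal $1$ outside shrinking neighborhoods of $B'$, with $\int|d\chi|^2\to0$. Then $\chi\gamma=\xi\lrcorner\omega$ for a smooth vector field $\xi$ on $S$. Hence $\varphi+\db(\chi\gamma)$ comes from a representative of $v$. Since $\|\partial((1-\chi)\gamma)\|\to0$, the first assertion follows from \eqref{eq:stokes}. Every representative extends continuously to nearby tangent vectors, so $Q$ is upper semicontinuous.

For lower semicontinuity, fix $\varepsilon>0$. The form $\varphi$ vanishes along $B'$, so $\psi$ has integral zero on each component of $B'$. Hence $\psi=d\beta$ near $B'$, with $\beta$ an eigenform. For suitable $\chi$, the closed eigenform $\eta=\psi-d((1-\chi)\beta)$ has compact support in $S'\smallsetminus B'$ and is $\varepsilon$-close to $\psi$ in $L^2$.

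Use the index $t$ for nearby data, with representatives $\nu_t$ varying continuously. The covers are \'etale near the support of $\eta$. So a smooth trivialization of $f$ carries $\eta$ to closed eigenforms $\eta_t$ on $S'_t$, whose $(2,0)$ and $(0,2)$ parts have $L^2$ norm $O(\varepsilon)$. The same bound then holds for these parts of the class of $\eta_t$. Comparing $\psi_t$ with the $(1,1)$ part of that class gives
\[
Q_t\ge2\Real(\psi_t,\eta_t)-(\eta_t,\eta_t)-O(\varepsilon^2).
\]
By Stokes' theorem and \eqref{eq:stokes},
\[
|(\psi_t-\varphi_t,\eta_t)|=\Big|\int\partial\gamma_t\wedge\bar\eta_t\Big|
\le O(\varepsilon)\,(\varphi_t,\varphi_t)^{1/2}=O(\varepsilon).
\]
Thus $Q_t\ge2\Real(\varphi_t,\eta_t)-(\eta_t,\eta_t)-O(\varepsilon)$. The main term is continuous in $t$, and at the initial point it equals $Q_s(v)+O(\varepsilon)$.
\end{proof}

\subsection{Variation of the norms}
Stratify the total space of $f_*\omega_{U/V}^m$, minus the zero section, by smooth subvarieties over which the surfaces $S'$ can be chosen to form smooth projective families. Let $V^\circ\subseteq V$ be a dense open set over which every stratum is smooth over $V$. On each stratum $E$ is a polarized complex variation of Hodge structures, with Higgs field $\theta$. For a holomorphic vector field $v$, the section $\Phi_s(v)$ of $E^{1,1}$ is holomorphic.

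Let $\widehat w$ be tangent to a stratum and lie over $w\in T_V$. The map $d\pi$ sends its Kodaira--Spencer class to $\pi^*w\in H^1(S',\pi^*T_S)$. Therefore
\begin{equation}\label{eq:theta}
\theta_{\widehat w}\,\omega=\Phi_s(w),\qquad
\int\Phi_s(v)\wedge\theta_{\widehat w}\,\omega'=\langle vw,\omega\omega'\rangle
\end{equation}
for each holomorphic two-form $\omega'$ whose character is inverse to that of $\omega$. These forms are exactly the $\sigma/\omega$ with $\sigma\in H^0(2K_S)$ and $\int|\sigma|^2/\mu_s<\infty$. As $\theta$ is skew for the cup product, we obtain $\|\theta_{\widehat w}\Phi_s(v)\|^2=R_s(v,w)$.

Now let $t\mapsto(y(t),v(t),s(t))$ be a holomorphic disc, with $v(t)\in T_{V,y(t)}$ and $s(t)\ne0$. Put $w=y'(t)$. For small $t\ne0$ the point $s(t)$ stays in one stratum. There Griffiths' curvature formula \cite{Sch73} gives
\begin{equation}\label{eq:curv}
\partial_t\db_t\,Q\ge\|\nabla^{c}_t\Phi\|^2-R,\qquad
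\partial_t\db_t\log Q\ge-R/Q,
\end{equation}
where $\nabla^c$ is the Chern connection and the second inequality holds where $Q>0$. Since $Q$ is continuous, any constant lower bound for these Laplacians extends across $t=0$.

The next lemma uses an expansion of the kind introduced by Royden \cite{Roy71}:
\begin{equation}\label{eq:taylor}
|1+mz|^{2/m}=|1+z|^2-(m-1)\Real z^2+O\big(|z|^2\min(1,|z|)\big),\qquad z\in\mathbb C.
\end{equation}

\begin{lemma}\label{lem:ext}
Let $y(t)$ be a disc in $V^\circ$ with $y'(0)=w$, and let $s\neq0$ be an $m$-canonical form on the fiber over $y(0)$. Then $s$ has a holomorphic extension $s(t)$ with
\[
M_r\big(\log I(s(t))\big)=\log I(s)-r^2\,Q_s(w)/I(s)+o(r^2).
\]
\end{lemma}

\begin{proof}
Lift the disc to a disc $s_1(t)$ in the stratum of $s$, with roots $\omega_t$. Choose a holomorphic section $\omega'_t$ of $E^{2,0}$ such that $\omega_t+t\omega'_t$ has vanishing Chern derivative at $0$. By the curvature formula and \eqref{eq:theta},
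\[
\|\omega_t+t\omega'_t\|^2=I(s)-|t|^2Q_s(w)+\Real(ct^2)+O(|t|^3)
\]
for some constant $c$.

The quotient $F_t=\omega'_t/\omega_t$ is a meromorphic function on the fiber, square integrable for $\mu_{s_1(t)}$. Along a zero of $s_1(t)$ of order $k$ it has a pole of order at most $\lceil k/m\rceil\le k$. So $s(t)=(1+mtF_t)s_1(t)$ is holomorphic.

The forms $|F_t|^2\mu_{s_1(t)}=\omega'_t\wedge\bar\omega'_t$ are smooth on the family $S'_t$. By \eqref{eq:taylor} and dominated convergence,
\[
I(s(t))=\|\omega_t+t\omega'_t\|^2+\Real(c't^2)+o(|t|^2).
\]
Take logarithms and means.
\end{proof}

Define continuous seminorms $N_m$ on $T_V$ by
\[
N_m(v)^2=\max_{s\ne0}\ Q_s(v)/I(s).
\]
The next estimate is where $m=2$ and the dimension of the fibers are essential.

\begin{lemma}\label{lem:key}
Let $m=2$, let $v,w$ be tangent vectors at a point of $V^\circ$, and let $s$ attain the maximum defining $N_2(v)$. Then
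\[
R_s(v,w)\le N_2(v)^2\,Q_s(w).
\]
\end{lemma}

\begin{proof}
Take $\sigma\in H^0(2K_S)$ with $J=\int|\sigma|^2/|s|<\infty$, and put $s_\zeta=s+\zeta\sigma$. For small $\zeta\ne0$ these forms lie in one stratum. Locally on it, extend $\partial/\partial\zeta$ to a holomorphic vector field $\delta$ that is vertical over $V$. Let $\widehat v$ be a holomorphic lift of a local extension of $v$.

Let $\nabla$ be the Gauss--Manin connection. By \eqref{eq:theta}, vertical derivatives of $\omega$ have type $(2,0)$. Along the pencil we have $\nabla_\delta\omega=\sigma/2\omega$. Indeed, the right side is square integrable for general $\zeta$, as one sees by resolving the base points of the pencil. So both sides are holomorphic forms, and they have the same class on $S'\smallsetminus B'$.

Write $\nabla_{\widehat v}\,\omega=\Phi(v)+\beta$ with $\beta$ of type $(2,0)$. The bracket $[\delta,\widehat v]$ is vertical. Comparing the $(1,1)$ parts of $\nabla_\delta\nabla_{\widehat v}\,\omega$ and $\nabla_{\widehat v}\nabla_\delta\,\omega$ therefore gives
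\[
\nabla^c_\delta\Phi(v)+\theta_\delta\beta=\theta_{\widehat v}(\sigma/2\omega).
\]
Take the cup product with $\Phi(w)$ and use \eqref{eq:theta}. Since $\delta$ lies over $0\in T_V$, we find
\[
\int\nabla^c_\delta\Phi(v)\wedge\Phi(w)=\tfrac12\langle vw,\sigma\rangle .
\]
Fix $\varepsilon>0$. The pencil lies over a single point of $V$, so the term $R$ in \eqref{eq:curv} vanishes. By Cauchy--Schwarz and the continuity of $Q$, for small $r$ we get
\[
M_r\big(Q_{s_\zeta}(v)\big)\ge Q_s(v)+\frac{r^2}{4}\cdot\frac{|\langle vw,\sigma\rangle|^2}{Q_s(w)+\varepsilon}.
\]
On the other hand \eqref{eq:taylor} gives $M_r(I(s_\zeta))=I(s)+r^2J/4+o(r^2)$. Now $Q_{s_\zeta}(v)\le N_2(v)^2I(s_\zeta)$, with equality at $\zeta=0$. Hence
\[
|\langle vw,\sigma\rangle|^2\le N_2(v)^2\,(Q_s(w)+\varepsilon)\,J .
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surf}]
We first check condition (b) for $N_m$. Only the components of $D$ matter. Over a general point of such a component, $f$ extends to a proper logarithmically smooth morphism. A logarithmic vector field $v$ has a smooth logarithmic lift $\widetilde v$. The restriction $\nu$ of $\db\widetilde v$ to the fibers has bounded coefficients in logarithmic frames, so $\langle\nu\rangle$ is bounded. By Lemma~\ref{lem:inf}, $N_m(v)$ is bounded.

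Next let $(y(t),v(t))$ be a disc in $T_{V^\circ}$ with $N_m(v(0))>0$. Let $s$ attain the maximum at $t=0$, and extend it as in Lemma~\ref{lem:ext}. By \eqref{eq:curv} and the semicontinuity of $R$,
\begin{equation}\label{eq:mean}
M_r(\log N_m^2)\ge\log N_m(v)^2+r^2\Big(\frac{Q_s(w)}{I(s)}-\frac{R_s(v,w)}{Q_s(v)}\Big)+o(r^2),
\end{equation}
with the right side evaluated at $t=0$. For $m=2$ the bracket is non-negative by Lemma~\ref{lem:key}. By \eqref{eq:BP}, $N_2$ satisfies (a).

By continuity, $N_m(v)=0$ if and only if $\Phi_s(v)=0$ for general $s$. This is an algebraic linear condition. It defines a saturated subsheaf $\ker N_m$ of $T_X(-\log D)$.

If $N_2(v)=0$, then $\langle vw,\sigma\rangle=\int\Phi_\sigma(v)\wedge\Phi_\sigma(w)=0$ for all $w$ and all $\sigma\ne0$. So $R$ vanishes in \eqref{eq:mean}, for every $m$. Thus $N_5$ restricts to a seminegative seminorm on $\ker N_2$.

Finally, $|5K_S|$ has a smooth connected member $B$. For the corresponding $s$, the map $\Phi_s$ is the natural map
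\[
H^1(\Omega^1_S\otimes K_S^{-1})\longrightarrow H^1(\Omega^1_S(\log B)\otimes K_S^{-1});
\]
see \cite[\S3]{EV92}. It is injective because $H^0(B,K_S^{-1}|_B)=0$. Hence $\ker N_5\subseteq\sK_f$. The required filtration is $T_X(-\log D)\supseteq\ker N_2\supseteq\ker N_2\cap\ker N_5$.
\end{proof}

\section{Reduction along the Albanese map}\label{s:alb}

\begin{setup}
Assume that the fibers $U_y$ have $b_1\ne0$. Let $a:U\to A$ be the relative Albanese map, where $A\to V$ is a torsor under an abelian scheme. Let $U\xrightarrow{g}Z\to A$ be its Stein factorization, and put $d=\dim Z-\dim V$. Let $Z^\circ\subseteq Z$ be the open set of points $z$ such that $a$ has rank $\dim Z$ along all of $g^{-1}(z)$. Then $Z^\circ$ is smooth and immersed in $A$. The restriction $g^\circ$ of $g$ over $Z^\circ$ is a smooth projective family with fibers of general type.
\end{setup}

The dimension of $a(U_y)$ is determined by the cohomology ring of $U_y$, so it equals $d$ for every $y\in V$. By generic smoothness of $U_y\to a(U_y)$, the set $Z^\circ$ meets every fiber $Z_y$. These fibers are irreducible. Hence the divisorial components $\Gamma_2,\dots,\Gamma_l$ of $Z\smallsetminus Z^\circ$ all dominate $V$. We also put $\Gamma_1=Z$, and write $S_j\subseteq A$ for the image of $\Gamma_j$.

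\begin{proposition}\label{prop:alb}
If $g^\circ$ satisfies {\rm(N)}, then so does $f$.
\end{proposition}

\subsection{A seminorm from zeros of one-forms}
Let $\sH=f_*\Omega^1_{U/V}$, with its Hodge metric. Let $\sV_1\subseteq T_X(-\log D)$ be the saturated kernel of the Higgs field of $R^1f_*\mathbb C$. The Siegel metric pulls back to a seminegative seminorm on $T_X(-\log D)$ with kernel $\sV_1$; cf.\ \cite{Zuo00}.

Near the general point of a component of $D$ we use a semistable model of $f$, after a cyclic base change branched along $D$. This base change leaves the logarithmic tangent bundle unchanged. There all forms and vector fields are understood to be logarithmic, and $\sH$ denotes the canonical extension. Its Hodge norm is bounded below by a constant times the norm in a local frame \cite{Sch73}.

We discard subsets of $X$ of codimension two. Let $\sT_1$ be the bundle of tangent vectors to the total space that lie over $\sV_1$. The connecting map $\sH\to\sV_1^*\otimes R^1f_*\sO$ vanishes, so we have an exact sequence
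\begin{equation}\label{eq:lift}
0\longrightarrow\sV_1^*\longrightarrow f_*\sT_1^*\longrightarrow\sH\longrightarrow0 .
\end{equation}
Replacing $U$ by $A$, or by a resolution of $Z$, gives the same sequence. If $\widetilde\eta$ lifts $\eta\in\sH_y$ and $x\in U_y$ is a zero of $\eta$, then $\widetilde\eta(x)$ is an element of $\sV_{1,y}^*$.

We single out irreducible closed cones $C_0,\dots,C_l$ in
\[
\{(x,\eta)\in U\times_V\sH:\ \eta(x)=0\}.
\]
By Popa--Schnell \cite{PS14}, every holomorphic one-form on a projective manifold of general type has a zero. So we can take for $C_0$ a component that surjects onto $\sH$.

Put $P_1=U$. For $j\ge2$, let $P_j$ be a component of the locus where $a$ drops rank that dominates $\Gamma_j$. At a general point $x\in P_j$, the image of $da_x$ is the tangent space of $S_j$. For $j\geq 2$ this holds because the image contains that tangent space and has dimension less than $\dim Z$. Let $C_j$ be the closure of the set of pairs $(x,\eta)$ with $x\in P_j$ general and $\eta(x)=0$.

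\begin{claim}\label{cl:linear}
Over a dense open subset of $V$, the image of each $C_j$ in $\sH$ is locally a finite union of Hodge bundles of subvariations of $R^1f_*\mathbb Q$.
\end{claim}

\begin{proof}
This is clear for $j=0$. For $j\ge1$ and general $y$, the image is that of the conormal variety of $S_{j,y}\subseteq A_y$. The assertion is then known \cite{Wei}, and we recall the argument.

Let $\Lambda\subseteq A_y\times\sH_y$ be a component of the conormal variety, with image $W\subseteq\sH_y$. Let $F$ be a component of the fiber over a general $\eta\in W$. As $\Lambda$ is Lagrangian, the tangent spaces of $F$ lie in $(T_\eta W)^\perp$, and they equal it for dimension reasons. So $F$ is a translate of an abelian subvariety with Lie algebra $(T_\eta W)^\perp$. There are only countably many abelian subvarieties, so $T_\eta W$ is constant. The cone $W$ is therefore the space of one-forms of a quotient of $A_y$. Applying this to the geometric generic fiber proves the claim.
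\end{proof}

For $v\in\sV_{1,y}$ define
\[
H(v)=\sup\frac{|(\widetilde\eta(x)-\widetilde\eta(x'))(v)|}{\|\eta\|},
\]
where $0\neq\eta\in\sH_y$, $(x,\eta)\in C_0\cup\dots\cup C_l$ and $(x',\eta)\in C_0$. The choice of the lift $\widetilde\eta$ does not matter.

\begin{lemma}\label{lem:H}
The function $H$ is a seminegative seminorm on $\sV_1$.
\end{lemma}

\begin{proof}
Locally choose a holomorphic splitting $\eta\mapsto\widetilde\eta$ of \eqref{eq:lift}. Let $v$ be a local section of $\sV_1$. Evaluating on a smooth lift of $v$ shows that
\begin{equation}\label{eq:bound}
|\widetilde\eta(x)(v)|\le\mathrm{const}\cdot\|\eta\|
\end{equation}
at all zeros $x$ of $\eta$. This also holds near a general point of $D$, and it gives (b).

Let $\sH'$ be one of the Hodge bundles of Claim~\ref{cl:linear}. The function $\widetilde\eta(x)(v)$ is holomorphic on the normalization of the corresponding branch of $C_j$. That normalization is proper over $\sH'$, so the function descends to its Stein factorization, a finite branched cover of $\sH'$. The same applies to $C_0$ over $\sH$. Let $h(\eta,v)$ be the maximum, over the sheets of these two covers, of the numerator in the definition of $H$. Then $h$ is continuous and $\log h$ is plurisubharmonic. In particular $H$ is continuous.

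Given a disc $v(t)$ in $\sV_1$, choose $\sH'$ and $\eta\in\sH'$ attaining $H(v(0))$. As $\sH'$ is Griffiths semipositive, $\eta$ has a holomorphic extension $\eta(t)\in\sH'$ with $\partial_t\db_t\log\|\eta(t)\|\le0$ at $t=0$. We have
\[
\log H(v(t))\ge\log h(\eta(t),v(t))-\log\|\eta(t)\|,
\]
with equality at $0$. Now \eqref{eq:BP} gives (a). The null spaces of $H$ are cut out by algebraic linear conditions, so they define a saturated subsheaf.
\end{proof}

\subsection{Lifting vector fields}
Let $\sV_2\subseteq\sV_1$ be the kernel of $H$, and consider \eqref{eq:lift} with $\sV_2$ in place of $\sV_1$. For general $y$ and $(x,\eta)\in\bigcup_jC_j$, the value $\widetilde\eta(x)\in\sV_{2,y}^*$ now depends only on $\widetilde\eta$. For a fixed splitting it is a holomorphic function of $\eta\in\sH_y$, homogeneous of degree one, hence linear. So there is a unique splitting $\tau$ such that
\[
\tau(\eta)(x)=0\qquad\text{for all }(x,\eta)\in C_0\cup\dots\cup C_l .
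\]
It is algebraic. By \eqref{eq:bound} it is regular at the general point of every divisor of $X$.

For a local section $v$ of $\sV_2$, let $\widehat v$ be the unique vector field on $A$ over $v$ that is annihilated by all the forms $\tau(\eta)$.

\begin{lemma}\label{lem:lift}
The field $\widehat v$ induces a vector field on $Z$, tangent to every $\Gamma_j$. Over each component of $D$ there is a prime divisor $G$, on some birational model of $Z$, such that $\widehat v$ is logarithmic at the general point of $G$ for all local sections $v$.
\end{lemma}

\begin{proof}
Let $x\in P_j$ be general, and let $\widetilde v\in T_xU$ lie over $v$. If $\eta(x)=0$, then $\tau(\eta)$ annihilates both $\widehat v$ and $da(\widetilde v)$. Thus the vertical vector $\widehat v-da(\widetilde v)$ is annihilated by every form that annihilates $da(T_xU_y)$. So $\widehat v$ lies in the image of $da_x$, which means that it is tangent to $S_j$.

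The flow of $\widehat v$ therefore preserves $S_1$. It lifts to the normalization of $S_1$ and preserves the divisors lying over $S_2,\dots,S_l$. A logarithmic derivation of a discrete valuation ring in characteristic zero stays logarithmic in finite extensions. So on $Z$ the field $\widehat v$ is logarithmic along $\Gamma_2,\dots,\Gamma_l$. It is regular on the immersed part $Z^\circ$, hence on the normal variety $Z$.

Now work near a general point of a component $\{t=0\}$ of $D$. After a cyclic base change, choose a semistable model $Z'$ of a resolution of $Z$. Let $\eta_1,\dots,\eta_q$ be a frame of $\sH$. By the lower bound for the Hodge norm, the form $\alpha=\sum_k\sqrt{-1}\,\eta_k\wedge\bar\eta_k$ is at least a fixed positive multiple of the polarization form of $A_y$. So $\int_{Z_y}\alpha^d$ is bounded away from zero.

Suppose that all $d$-fold wedge products of the $\eta_k$ vanished, as relative logarithmic forms, on the whole of $\{t=0\}\subset Z'$. Then this integral would be $O(|t|^2\,|\log|t||^d)$, a contradiction. So the $\eta_k$ generate the relative cotangent bundle at the general point of some component $G$ of $\{t=0\}$. The forms $\tau(\eta_k)$ are regular there. Hence the equations $\tau(\eta_k)(\widehat v)=0$ show that $\widehat v$ is logarithmic along $G$. This property descends through the base change.
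\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alb}]
Choose a smooth compactification $(\widetilde Z,\widetilde D)$ of $Z^\circ$ that maps to $X$, and on which $\Gamma_2,\dots,\Gamma_l$ and the divisors $G$ of Lemma~\ref{lem:lift} appear. Let $\sG_0\supseteq\dots\supseteq\sG_k$ and $\|\cdot\|_i$ be the filtration of $T_{\widetilde Z}(-\log\widetilde D)$ and the seminorms provided by (N). Define saturated subsheaves
\[
\sW_i=\{v\in\sV_2:\ \widehat v\in\sG_i\text{ generically}\},\qquad\text{so that }\ \sW_0=\sV_2 .
\]

Let $y$ be general and $v\in\sW_{i,y}$. The function $z\mapsto\log\|\widehat v(z)\|_i$ is plurisubharmonic on a dense Zariski open subset of the normal projective variety $Z_y$. By Lemma~\ref{lem:lift} it is bounded above in codimension one. It is therefore constant. We define $\|v\|$ to be the common value of $\|\widehat v(z)\|_i$.

Computing with local sections of $Z\to V$ shows that $\|\cdot\|$ is continuous and satisfies (a). Its kernel is $\sW_{i+1}$. To prove (b) along a divisor meeting $V$, compute with a local section through a general point of $Z^\circ$ over that divisor. Along a component of $D$, compute with a local multisection through a general point of $G$. Together with Lemma~\ref{lem:H}, this gives the required seminorms for the filtration
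\[
T_X(-\log D)\supseteq\sV_1\supseteq\sW_0\supseteq\dots\supseteq\sW_k .
\]

It remains to prove that $\sW_k\subseteq\sK_f$. Let $\Delta$ be a small integral disc of a section $v$ of $\sW_k$, through a general point $0\in V$. The flow of $\widehat v$ identifies $Z|_\Delta$ with $Z_0\times\Delta$, respecting the $\Gamma_j$. Let $W$ be the smooth locus of $Z_0$ minus $\Gamma_2,\dots,\Gamma_l$. Let $W'\subseteq W\times\Delta$ consist of the points $(z,t)$ for which both $(z,t)$ and $(z,0)$ lie in $Z^\circ$. Its complement has codimension at least two in each slice $W\times\{t\}$.

Since $\widehat v\in\sK_{g^\circ}$, the fibers of $g$ over $(z,t)$ and $(z,0)$ have isomorphic canonical models. The space of these isomorphisms is finite, unramified and surjective over $W'$. The union $\mathcal I$ of its dominant components is \'etale over the manifold $W'$. As $\pi_1(W')=\pi_1(W)$, the cover $\mathcal I$ is pulled back from $t=0$. Its degree is the order of the general automorphism group, so over $t=0$ it contains the identity section. Hence $\mathcal I$ has a section, and $U_t$ is birational to $U_0$ for every $t\in\Delta$. Thus $v\in\sK_f$.
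\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
If the fibers of $f$ have $b_1\ne0$, then $g^\circ$ has smaller relative dimension than $f$. By Proposition~\ref{prop:alb} and induction, the hypothesis implies (N) for all families of relative dimension at most $n$. One more application of Proposition~\ref{prop:alb} gives the first assertion. The second is Proposition~\ref{prop:surf}.
\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:red} and Lemma~\ref{lem:Nwp}.

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
Weak positivity is preserved by finite pull-backs, tensor products, generically surjective maps and determinants \cite{Vie83}, \cite{Vie95}. So $\gamma^*\Omega^1_X(\log D)^{\otimes k}$ is weakly positive up to extensions. On a torsion free quotient, take the saturated images of the filtration. The graded pieces are weakly positive, and the sum of their first Chern classes is pseudo-effective.
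\end{proof}

\section{Concluding remarks and further questions}\label{s:end}

Our results fall short of Question~\ref{q:VZ} in two respects.

First, we do not control the extensions. Each seminorm is defined only on the kernel of the previous one, and we have no estimates comparing them where these kernels jump. There is no loss when a single seminorm suffices. For example, for minimal surfaces with a smooth connected bicanonical curve, the last step in the proof of Proposition~\ref{prop:surf} applies with $m=2$. Lemma~\ref{lem:wp} then gives weak positivity itself.

Second, regular fibers of dimension at least three remain open. Lemma~\ref{lem:key} works because on a surface the dual of $H^2(\Lambda^2T)$ is $H^0(2K)$, the space in which $s$ moves. In dimension $n$ this dual is $H^{n-2}(\Omega^2\otimes K)$, and moving $s$ does not reach it. By Theorem~\ref{thm:red}, a positive answer to the next question would also cover all irregular fourfolds of general type.

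\begin{question}
Does every smooth projective family of threefolds of general type with $b_1=0$ satisfy {\rm(N)}?
\end{question}

\begin{thebibliography}{BCHM}

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BP08]{BP08} B.~Berndtsson and M.~P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. \textbf{145} (2008).

\bibitem[BPW]{BPW} B.~Berndtsson, M.~P\u aun and X.~Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu \textbf{21} (2022).

\bibitem[CP17]{CP17} J.~Cao and M.~P\u aun, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. \textbf{207} (2017).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

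\bibitem[Den22]{Den22} Y.~Deng, \emph{On the hyperbolicity of base spaces for maximally variational families of smooth projective varieties}, with an appendix by D.~Abramovich, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[EFI]{EFI} S.~Ejiri, O.~Fujino and M.~Iwai, \emph{Positivity of extensions of vector bundles}, Math. Z. \textbf{306} (2024).

\bibitem[EV92]{EV92} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem[For02]{For02} G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. \textbf{155} (2002).

\bibitem[KK08]{KK08} S.~Kebekus and S.~Kov\'acs, \emph{Families of canonically polarized varieties over surfaces}, Invent. Math. \textbf{172} (2008).

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[PS14]{PS14} M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. \textbf{179} (2014).

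\bibitem[PS17]{PS17} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. \textbf{208} (2017).

\bibitem[PT18]{PT18} M.~P\u aun and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. \textbf{27} (2018).

\bibitem[Roy71]{Roy71} H.~L.~Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Ann. of Math. Studies \textbf{66} (1971).

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Sch92]{Sch92} M.~Schneider, \emph{Symmetric differential forms as embedding obstructions and vanishing theorems}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[Siu98]{Siu98} Y.-T.~Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998).

\bibitem[Taj21]{Taj21} B.~Taji, \emph{On the Kodaira dimension of base spaces of families of manifolds}, J. Pure Appl. Algebra \textbf{225} (2021).

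\bibitem[Taj23]{Taj23} B.~Taji, \emph{Birational geometry of smooth families of varieties admitting good minimal models}, Eur. J. Math. \textbf{9} (2023).

\bibitem[TY15]{TY15} W.-K.~To and S.-K.~Yeung, \emph{Finsler metrics and Kobayashi hyperbolicity of the moduli spaces of canonically polarized manifolds}, Ann. of Math. \textbf{181} (2015).

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1} (1983).

\bibitem[Vie95]{Vie95} E.~Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, in Complex Geometry (G\"ottingen, 2000), Springer, 2002, 279--328.

\bibitem[Wei]{Wei} R.~Weissauer, \emph{On subvarieties of abelian varieties with degenerate Gauss mapping}, preprint, 2011.

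\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000).

\end{thebibliography}

\end{document}
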